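\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[colorlinks,linkcolor=blue!60!black,citecolor=blue!60!black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\Abn}{Abn}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A short proof of the equiregular Sard counterexample]
{A short proof that the Sard conjecture fails for an equiregular distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wang and Zelenko showed that the sub-Riemannian Sard conjecture fails for
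equiregular distributions: on a domain diffeomorphic to $\R^9$ there is a rank-two
distribution with small growth vector $(2,3,5,8,9)$ for which every point is the
endpoint of a singular curve from the origin. Their proof solves a nonlinear moment
problem at each of infinitely many scales.

We give a short, self-contained proof of the same theorem in which no nonlinear
equation is solved. We keep their frame and take its free coefficient to be a sum of
rescaled copies of one nonnegative bump, seven at each scale. The displacements
produced at one scale generate a lattice in $\R^7$, and any prescribed displacement
is reached by rounding to these lattices in turn.

In an appendix the same argument gives an equiregular distribution on $\R^{12}$, with
constant Tanaka symbol, for which any two points are joined by a singular curve.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth bracket-generating distribution $\D$ on a connected manifold $M$.
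The horizontal $W^{1,2}$ curves $\gamma:[0,1]\to M$ with a given initial point $q_0$
form a Hilbert manifold, on which the endpoint map
$\mathcal E_{q_0}(\gamma)=\gamma(1)$ is smooth. Its critical points are the
\emph{singular curves}, and its critical values make up the \emph{abnormal set}
\[
\Abn_\D(q_0):=\{\gamma(1):\ \gamma\text{ is singular},\ \gamma(0)=q_0\}.
\]
According to the Sard conjecture, due to Zhitomirskii and Montgomery
\cite[\S10.2]{Mont}, this set should always be Lebesgue null.

The first counterexample was found by Lerario, Rizzi and Tiberio \cite{LRT}. Building
on an example of Kupka \cite{Kupka}, they obtained a rank-two distribution on $\R^4$
whose abnormal set from the origin is the whole space. Its growth vector varies from
point to point. Wang and Zelenko \cite{WZ} then added five coordinates and obtained an
equiregular counterexample, at the price of a much more delicate construction. The
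purpose of this note is to prove their theorem by an elementary argument.

\subsection*{The construction}

We use the frame of \cite{WZ}. It depends on a coefficient $a\in C_c^\infty(\R)$ with
$\|a\|_\infty\le\frac12$. Put
\[
p(x,y):=y\bigl(y-a(x)\bigr),\qquad w(x):=(1-x,\,x),
\]
and define $A:\R^2\to\R^2\times\R^3\times\R^2=\R^7$ by
\begin{equation}\label{eq:A}
A(x,y):=\Bigl(\bigl(\tfrac{y^3}{3}-\tfrac{a(x)y^2}{2}\bigr)w(x),\ \
(e^y-1)(1,e^x,e^{2x}),\ \ (1-e^{-y})(1,e^x)\Bigr).
\end{equation}
Let $M:=\R\times(-1,1)\times\R^7\cong\R^9$, with \emph{base} coordinates $(x,y)$ and
\emph{vertical} coordinates $Z=(z_1,z_2,v_1,\dots,v_5)$, and set
\begin{equation}\label{eq:frame}
\D:=\spn\{X,Y\},\qquad X:=\partial_x+A(x,y)\cdot\partial_Z,\qquad Y:=\partial_y .
\end{equation}
The result of Wang and Zelenko consists of the three statements
\cite[Theorems~1.1--1.3]{WZ}, and we prove all three. The first two hold for every
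such $a$.

\begin{theorem}[Subsection~\ref{sec:equireg}]\label{thm:A}
At every point of $M$ the small growth vector of $\D$ is $(2,3,5,8,9)$. In particular
$\D$ is bracket-generating and equiregular.
\end{theorem}

As explained in \cite{WZ}, this is the generic growth vector in rank two and
dimension nine.

\begin{theorem}[Subsection~\ref{sec:singular}]\label{thm:B}
For $\nu\in\R^2\setminus\{0\}$, every horizontal curve lying over the set
\[
\Sigma_\nu:=\bigl\{(x,y):\ p(x,y)\,\bigl(\nu\cdot w(x)\bigr)=0\bigr\}
\]
is singular. An annihilating covector is given by \eqref{eq:covector} with
$\mu=(\nu,0)$.
\end{theorem}

The main statement is the third, and it is the one whose proof is new.

\begin{theorem}[Section~\ref{sec:proof}]\label{thm:C}
One can choose $a\in C_c^\infty(\R)$ with $0\le a\le\frac12$ and with support in
$(0,1)$, hence flat at $0,1,2$, so that
\[
\Abn_\D(0)=M .
\]
For this coefficient the endpoint map $\mathcal E_0$ has no regular value.
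\end{theorem}

\subsection*{The difficulty, and a way round it}

Suppose that $a$ is a sum of bumps with disjoint supports. A base loop in $\{p=0\}$
can pass each bump either along its graph or along the axis, and its horizontal lift
is singular whatever choices are made. Each bump thus offers a vector in $\R^7$ that
may be added to the increment of $Z$. This is the mechanism of \cite{LRT}. One has to
make these vectors produce all of $\R^7$, although they have components of orders one,
two and three in the height of the bump.

In \cite[\S\S4--6]{WZ} the bumps are grouped and tuned so that each group contributes
exactly a prescribed multiple of one vector of a fixed basis. That takes three
sign-changing profiles, pairs of oppositely traversed bumps, $98$ bumps at each scale,
and an inverse function theorem that is uniform in the scale.

We do not tune the bumps. At scale $n$ we take seven copies of one profile, and we let
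$V_n$ be the matrix formed by their seven vectors. These matrices become very badly
conditioned, but consecutive ones degenerate in the same way, so $V_{n+1}^{-1}V_n$
stays bounded. The error left by rounding a target to the lattice $V_n\Z^7$ therefore
has bounded coordinates in the next basis. Rounding repeatedly expands the target as
$\sum V_nk_n$ with bounded digits $k_n\in\Z^7$, and bounded digits are realised by
finitely many loops.

The remaining ingredients come from earlier work. The singularity criterion, the
spacing of the bumps, and the last two segments of the curve together with their
multiplier are from \cite{LRT}. The bracket computation, which we only condense, and
the separation and rescaling of the three orders are from \cite{WZ}. The rounding
procedure is the classical digit algorithm (see \cite{Renyi}) with matrices in place of
the base. A related phenomenon is known for fractals: by
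\cite[Theorem~1.6(i)]{FW}, if a self-affine set with commuting linear parts lies in no
hyperplane, then a sum of finitely many copies of it has interior points. Whatever we
use from these sources is proved below.

\subsection*{Organisation}

Sections~\ref{sec:lifts} and~\ref{sec:structure} contain the computations behind
Theorems~\ref{thm:A} and~\ref{thm:B}. The new argument is in
Section~\ref{sec:bumps}, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:C} from
it. Appendix~\ref{app:symbol}, which the main proof does not need, applies it to a
distribution with constant Tanaka symbol.

\section{Graph lifts}\label{sec:lifts}

In this section $A:\R^2\to\R^N$ is any smooth map with $A(x,0)=0$, and $G:=A_y$.
Following \cite{WZ}, we call the distribution \eqref{eq:frame} on $\R^2\times\R^N$ a
\emph{graph lift}. As usual, $\D^k$ is spanned by the brackets of $X$ and $Y$ of
length at most $k$.

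\begin{lemma}[Flag, cf.\ {\cite[Lemma~2.1]{WZ}}]\label{lem:flag}
At every point and for every $k\ge2$,
\[
\dim\D^k=2+\rank\{\partial^\alpha G:\ |\alpha|\le k-2\}.
\]
\end{lemma}

\begin{proof}
For a smooth map $K:\R^2\to\R^N$ we have
\begin{equation}\label{eq:brackets}
[Y,X]=G\cdot\partial_Z,\qquad
[X,K\cdot\partial_Z]=K_x\cdot\partial_Z,\qquad
[Y,K\cdot\partial_Z]=K_y\cdot\partial_Z .
\end{equation}
So $\D^k$ is spanned by $X$, $Y$ and the vertical fields
$\partial^\alpha G\cdot\partial_Z$ with $|\alpha|\le k-2$. The fields $X,Y$ are
independent modulo vertical vectors.
\end{proof}

A curve is horizontal when $\dot Z=A(x,y)\dot x$. Horizontal curves from
$q_0=(x_0,y_0,Z_0)$ are therefore parametrised by their base curves
$(x,y)\in W^{1,2}([0,1],\R^2)$ starting at $(x_0,y_0)$, and in this chart
\begin{equation}\label{eq:end}
\mathcal E_{q_0}(x,y)=\Bigl(x(1),\ y(1),\ Z_0+\int_0^1A(x,y)\,\dot x\,dt\Bigr).
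\end{equation}
The base curves that stay in $\{|y|<1\}$ form an open set, so restricting to that
strip does not affect which of them are singular.

\begin{lemma}[Singularity criterion, cf.\ {\cite[Lemma~2.1]{LRT}}]\label{lem:sing}
Let $\mu\in\R^N\setminus\{0\}$. If $\mu\cdot G$ vanishes along the base curve of a
horizontal curve $\gamma$, then $\gamma$ is singular: the image of
$D_\gamma\mathcal E_{q_0}$ is annihilated by
\begin{equation}\label{eq:covector}
\mu\cdot dZ-\mu\cdot A\bigl(x(1),y(1)\bigr)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Take a variation $(\delta x,\delta y)\in W^{1,2}$ vanishing at $t=0$. Differentiating
\eqref{eq:end} under the integral sign gives
\[
\delta Z(1)=\int_0^1\bigl(A\,(\delta x)'+A_x\,\dot x\,\delta x+G\,\dot x\,\delta y\bigr)\,dt .
\]
Put $\alpha(t):=\mu\cdot A(x(t),y(t))$. Since $\mu\cdot G=0$ along the curve,
$\dot\alpha=(\mu\cdot A_x)\dot x$, and hence
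$\mu\cdot\delta Z(1)=\int_0^1(\alpha\,\delta x)'\,dt=\alpha(1)\,\delta x(1)$.
\end{proof}

The integral $\int A\,dx$ in \eqref{eq:end} is the \emph{vertical displacement} of the
base curve. It adds under concatenation, changes sign under reversal, and vanishes on
the axis $y=0$ and on the lines $x=\mathrm{const}$. For $b\in C_c^\infty(0,1)$, let
$\gamma_b$ be the base loop that follows the graph of $b$ from $(0,0)$ to $(1,0)$ and
comes back along the axis. Then
\begin{equation}\label{eq:loop}
\int_{\gamma_b}A\,dx=\int_0^1A\bigl(x,b(x)\bigr)\,dx .
\end{equation}

\section{The distribution and its basic properties}\label{sec:structure}

For the map \eqref{eq:A} we have
\[
G=(pw,\,h),\qquad h:=\bigl(e^y,\ e^{x+y},\ e^{2x+y},\ e^{-y},\ e^{x-y}\bigr).
\]

\subsection{Equiregularity}\label{sec:equireg}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Fix a point of $M$. The vectors $h,h_x,h_{xx},h_y,h_{xy}$ are independent there.
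Indeed, write a linear relation among them as $P(\partial_x)h+Q(\partial_x)h_y=0$,
with $\deg P\le2$ and $\deg Q\le1$. By the first three components, $P+Q$ vanishes at
$0,1,2$, so $P=-Q$. By the last two, $P-Q=-2Q$ vanishes at $0,1$, so $P=Q=0$.

Next, $h_{yy}=h$ and $p_{yy}=2$ give
\[
R:=G_{yy}-G=\bigl((2-p)w,\ 0\bigr),\qquad R_x=\bigl((2-p)w'-p_xw,\ 0\bigr).
\]
These two vectors are independent, because $\det(w,w')=1$ and $|p|<\frac32$ on $M$.
Hence
\[
G;\qquad G_x,\ G_y;\qquad G_{xx},\ G_{xy},\ R;\qquad R_x
\]
is a basis of $\R^7$. The derivatives of $G$ of order at most $0,1,2,3$ thus have
ranks $1,3,6,7$, and Lemma~\ref{lem:flag} gives the growth vector.
\end{proof}

\subsection{Singular curves}\label{sec:singular}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Lemma~\ref{lem:sing} to $\mu=(\nu,0)\in\R^2\times\R^5$, for which
$\mu\cdot G=p\,(\nu\cdot w)$.
\end{proof}

\section{Bumps and integer expansions}\label{sec:bumps}

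\subsection{Rounding}

We use the sup-norm on $\R^N$ and the corresponding operator norm.

\begin{lemma}[Bounded digits]\label{lem:round}
Let $V_n$, $n\ge n_0$, be invertible $N\times N$ matrices such that $V_n\to0$ and
$\sup_n\|V_{n+1}^{-1}V_n\|<\infty$. Then every $\xi\in\R^N$ can be written as
$\xi=\sum_{n\ge n_0}V_nk_n$ with a bounded sequence $k_n\in\Z^N$.
\end{lemma}

\begin{proof}
Starting from $\xi_{n_0}:=\xi$, set
\[
k_n:=\lfloor V_n^{-1}\xi_n\rfloor,\qquad \xi_{n+1}:=\xi_n-V_nk_n,
\]
where integer parts are taken coordinatewise. Then $\xi_{n+1}\in V_n[0,1)^N$. It
follows that $\xi_n\to0$, so the series converges to $\xi$, and that
$\|k_{n+1}\|\le\|V_{n+1}^{-1}V_n\|+1$.
\end{proof}

\subsection{Branches and their integrals}

A \emph{branch} of $a$ is a smooth function $b$ with $b(x)\in\{0,a(x)\}$ for all $x$,
that is, one whose graph lies in $\{p=0\}$.

\begin{proposition}\label{prop:main}
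Let $f:\R^2\to\R^N$ have components $f_i(x,y)=y^{d_i}g_i(x,y)$, with integers
$d_i\ge1$ and continuous functions $g_i$. Assume that the leading terms
\[
m_i(x,y):=y^{d_i}g_i(x,0),\qquad i=1,\dots,N,
\]
are linearly independent functions on $(0,1)^2$. Then there is $a\in C_c^\infty(0,1)$
with $0\le a\le\frac12$ such that every vector of $\R^N$ is a finite integer
combination of the vectors
\[
\Phi(b):=\int_\R f\bigl(x,b(x)\bigr)\,dx,\qquad b\text{ a branch of }a .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the bumps.}
By independence, the values of $(m_1,\dots,m_N)$ on $(0,1)^2$ span $\R^N$. Choose $N$
points $(x_j,y_j)\in(0,1)^2$ for which the matrix $\bigl(m_i(x_j,y_j)\bigr)$ is
invertible. This is an open condition, so we may take the $x_j$ distinct. Fix a
nonzero $\varphi\in C_c^\infty(0,1)$ with $0\le\varphi\le1$, and put
\[
\ell_n:=\frac1{n(n+1)},\qquad
b_{n,j}(x):=2^{-n}y_j\,\varphi\Bigl(\frac{x-x_j-\frac1{n+1}}{\ell_n}\Bigr)
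\qquad(n\ge1,\ 1\le j\le N).
\]
The bump $b_{n,j}$ is supported in the interval
$I_{n,j}:=\bigl(x_j+\frac1{n+1},\,x_j+\frac1n\bigr)$.

\emph{Step 2: consecutive scales.}
Let $V_n$ be the matrix with columns $\Phi(b_{n,1}),\dots,\Phi(b_{n,N})$, and let
$D:=\diag(2^{d_i})$. The substitution $x=x_j+\frac1{n+1}+\ell_ns$ gives
$V_n=\ell_nD^{-n}J_n$, where
\[
(J_n)_{ij}=y_j^{d_i}\int_0^1\varphi(s)^{d_i}\,
g_i\Bigl(x_j+\tfrac1{n+1}+\ell_ns,\ 2^{-n}y_j\varphi(s)\Bigr)\,ds .
\]
As $n\to\infty$ the argument of $g_i$ tends to $(x_j,0)$ uniformly in $s$. Hence $J_n$
tends to the invertible matrix
$J:=\diag\bigl(\int\varphi^{d_i}\bigr)\,\bigl(m_i(x_j,y_j)\bigr)$. Consequently
$V_n\to0$, the matrix $V_n$ is invertible for large $n$, and
\[
V_{n+1}^{-1}V_n=\frac{n+2}{n}\,J_{n+1}^{-1}DJ_n\longrightarrow J^{-1}DJ .
\]
Fix $n_0\ge1$ so large that $V_n$ is invertible for $n\ge n_0$ and the intervals
$[x_j,x_j+\frac1{n_0}]$ are disjoint subsets of $(0,1)$. From now on $n\ge n_0$. Then
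Lemma~\ref{lem:round} applies to the $V_n$, and the $I_{n,j}$ are pairwise disjoint.

\emph{Step 3: the coefficient.}
For any set $E$ of indices $(n,j)$, put $b_E:=\sum_{(n,j)\in E}b_{n,j}$. For each
$r\ge0$ the bounds
$\|b_{n,j}^{(r)}\|_\infty\le2^{-n}\ell_n^{-r}\|\varphi^{(r)}\|_\infty$ are summable in
$n$, so $b_E\in C_c^\infty(0,1)$. Let $a$ be the sum of all the $b_{n,j}$. Since the
supports are disjoint, $0\le a\le\frac12$ and every $b_E$ is a branch of $a$. Since
also $f(x,0)=0$, countable additivity of the integral gives the absolutely convergent
expansion
\begin{equation}\label{eq:add}
\Phi(b_E)=\sum_{(n,j)\in E}\Phi(b_{n,j}).
\end{equation}

\emph{Step 4: collecting equal digits.}
Let $\xi\in\R^N$. By Lemma~\ref{lem:round} there are an integer $K$ and integers
$k_{n,j}\in[-K,K]$ with $\xi=\sum_{n,j}k_{n,j}\Phi(b_{n,j})$. Put
$E_k:=\{(n,j):k_{n,j}=k\}$. Grouping the terms and using \eqref{eq:add}, we obtain
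\[
\xi=\sum_{k=-K}^{K}k\,\Phi(b_{E_k}).\qedhere
\]
\end{proof}

\section{Choice of the coefficient and proof of Theorem~\ref{thm:C}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $L$ be the linear automorphism
\[
L(z_1,z_2,v_1,\dots,v_5):=(z_1,\ z_2,\ v_1,\ v_2,\ v_3,\ v_1-v_4,\ v_2-v_5)
\]
of $\R^7$. On $\{p=0\}$ we have $a(x)y^2=y^3$, so on this set $LA$ coincides with
\[
f(x,y):=\Bigl(-\tfrac{y^3}{6}\,w(x),\ \ (e^y-1)(1,e^x,e^{2x}),\ \
(e^y+e^{-y}-2)(1,e^x)\Bigr).
\]
The map $f$ does not involve $a$. It has the form required in
Proposition~\ref{prop:main}, with the seven linearly independent leading terms
\[
-\tfrac16y^3(1-x),\quad-\tfrac16y^3x,\qquad y,\quad ye^x,\quad ye^{2x},\qquad
y^2,\quad y^2e^x .
\]
Let $a$ be the coefficient that the proposition provides. For each branch $b$ of $a$,
the loop $\gamma_b$ lies in $\{p=0\}$, and by \eqref{eq:loop} its vertical
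displacement is $L^{-1}\Phi(b)$.

Now let $(x_*,y_*,Z_*)\in M$. Write $LZ_*$ as a finite integer combination of vectors
$\Phi(b)$. The corresponding finite concatenation of loops $\gamma_b$ and their
reverses lies in $\{p=0\}$ and has vertical displacement $Z_*$. As in
\cite[\S4]{LRT}, continue along the two segments
\[
(0,0)\longrightarrow(x_*,0)\longrightarrow(x_*,y_*),
\]
which add no vertical displacement. The whole base curve is piecewise smooth and
satisfies $|y|\le\max\{\frac12,|y_*|\}<1$. Parametrised on $[0,1]$, it lifts to a
horizontal curve in $M$ from $0$ to $(x_*,y_*,Z_*)$.

For $\nu:=(x_*,x_*-1)\ne0$ we have $\nu\cdot w(x)=x_*-x$, so
$\Sigma_\nu=\{p=0\}\cup\{x=x_*\}$ contains the base curve. By Theorem~\ref{thm:B} the
lift is singular. Hence $\Abn_\D(0)=M$.
\end{proof}

\appendix

\section{A counterexample with constant Tanaka symbol}\label{app:symbol}

The Tanaka symbol of an equiregular distribution at $q$ is the graded Lie algebra
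$\bigoplus_{k\ge1}\D^k(q)/\D^{k-1}(q)$, where $\D^0=0$ \cite{Tanaka}. Wang and Zelenko
announce, without formulas or proof, a graph lift with growth vector $(2,3,5,8,12)$
and constant symbol that violates the Sard conjecture \cite[Appendix~A]{WZ}. The idea
of looking in this class is theirs. Proposition~\ref{prop:main} yields such an example,
and the conclusion holds from every initial point.

\begin{theorem}\label{thm:D}
There is a smooth rank-two distribution $\D$ on $\R^{12}$, with small growth vector
$(2,3,5,8,12)$ everywhere and with constant Tanaka symbol, such that
$\Abn_\D(q)=\R^{12}$ for every $q\in\R^{12}$.
\end{theorem}

\begin{proof}
Let $a\in C^\infty(\R)$, to be chosen below, and let $p=y(y-a(x))$. Index the
coordinates of $\R^{10}$ by the pairs of nonnegative integers $(i,j)$ with $i+j\le3$.
Take the graph lift with $A(x,y)=\int_0^yG(x,s)\,ds$, where
\[
G_{ij}:=x^iy^j\quad(j\le1),\qquad G_{ij}:=x^iy^{j-2}p\quad(j\ge2).
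\]

\emph{Growth vector and symbol.}
Each $G_{ij}$ is a polynomial in $y$ with top term $x^iy^j$. So
$\partial_x^k\partial_y^lG_{ij}$ vanishes if $l>j$, or if $l=j$ and $k>i$, and it
equals $i!\,j!$ if $(k,l)=(i,j)$. By this triangularity the ten derivatives of $G$ of
order at most three are independent at every point, and Lemma~\ref{lem:flag} gives the
growth vector. The fields $X,Y$, of weight one, and
$W_{kl}:=\partial_x^k\partial_y^lG\cdot\partial_Z$, of weight $k+l+2\le5$, form a frame
adapted to the flag. The $W_{kl}$ commute, and by \eqref{eq:brackets}
\[
[Y,X]=W_{00},\qquad[X,W_{kl}]=W_{k+1,l},\qquad[Y,W_{kl}]=W_{k,l+1}\qquad(k+l\le2).
\]
The remaining brackets have weight six and vanish in the symbol. Its structure
constants are therefore the same at all points.

\emph{The coefficient.}
On $\{p=0\}$ we have $A_{ij}=c_jx^iy^{j+1}$, where $c_j=\frac1{j+1}$ for $j\le1$ and
$c_j=-\frac1{j(j+1)}$ for $j\ge2$. Applied to these ten independent monomials,
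Proposition~\ref{prop:main} gives a function $a_0\in C_c^\infty(0,1)$. Choose a smooth
$a$ with $a=a_0$ on $[0,1]$ and $a(x)=x$ for $|x|\ge2$. The loops $\gamma_b$ of the
branches of $a_0$ lie in $\{p=0\}$. Hence every vector of $\R^{10}$ is the vertical
displacement of a piecewise smooth loop in $\{p=0\}$ based at $(0,0)$.

\emph{Joining two points.}
Given $q,q'\in\R^{12}$, choose a line $\{\lambda=0\}$ through their base points, where
$\lambda(x,y)$ is a nonconstant affine function. Since $p$, $xp$ and $yp$ are
components of $G$, we have $\lambda p=\mu\cdot G$ for some $\mu\ne0$. If the line is
not parallel to the axis, it meets the axis. If it is parallel, it meets the graph of
$a$, because $a$ is onto. The axis and the graph both contain $(0,0)$. So there is a
piecewise smooth curve in $\{\lambda p=0\}$ that joins the two base points and passes
through $(0,0)$. Insert there a loop in $\{p=0\}$ whose vertical displacement makes
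the lift from $q$ end at $q'$. This lift is singular by Lemma~\ref{lem:sing}.
\end{proof}

\section*{Disclosure of AI use}

This note, including its proofs, was written by an AI system, Anthropic's Claude. It
has not been checked in a proof assistant. The Lean formalisation reported in
\cite{WZ} concerns the argument of that paper.

\end{document}
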